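\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\symm}{\bigtriangleup}

\title{A short proof of the stability bounds for uniquely determined sets
from two directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of van Dalen's stability bounds for a binary image that
is uniquely determined by its row and column sums. If the image has $N$ points
and a reconstruction with total error $2\alpha$ in the line sums misses $u$ of
them, we show by an induction of a few lines that
$u(u+\alpha)\le\alpha(\alpha+1)N$. This is stronger than her square-root bound,
and no decomposition into staircases is needed. As a supplement we show that
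the best coefficient of $N$ in a bound for $u^2$ has order $\alpha\log\alpha$.
\end{abstract}

\noindent\emph{Key words:} Discrete tomography, Stability, Uniquely determined
set, Binary image

\section{Introduction}

In discrete tomography one tries to recover a finite set of lattice points from
the number of its points on each line in a few directions \cite{HK}. For the
horizontal and vertical directions, the sets that are determined by these data
were described by Ryser \cite{Ryser57}; see also Wang \cite{Wang}.

Measured data contain errors, so one would like to know whether nearly equal
line sums force nearly equal sets. For three or more directions they do not
\cite{AGT}. For two directions and a uniquely determined original, Alpers
\cite{Alpers} and Alpers and Brunetti \cite{AB} proved stability when the total
error is at most 2. Van Dalen \cite{vD1} treated arbitrary errors and obtained
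two bounds, one involving a logarithm and one involving square roots.

Her proof splits the symmetric difference of the two sets into alternating
paths, called staircases, and normalises their endpoints. For the square-root
bound it continues with an estimate for a sum of column indices along the
staircases, the Cauchy--Schwarz inequality, and a lower bound for the area of
the image. In \cite[Lemma 3]{vD2} she derived a similar bound from the
staircases more quickly, but with a worse leading constant. Estimates of a
different kind, which depend on more parameters, can be found in \cite{DHT}.

In this paper both bounds of \cite{vD1} are derived from one count of the
points in a rectangle. The logarithmic bound follows from this count as it does
in \cite{vD1}. The new step is an induction that deletes the longest line of the
image. It replaces the whole proof of the square-root bound and gives a stronger
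inequality. The two sets need not have the same size.

\section{Notation and statement of the problems}\label{notation}

Let $F_1$ and $F_2$ be distinct finite subsets of $\mathbb{Z}^2$, where $F_1$ is
non-empty and \emph{uniquely determined}: no other set has the same row and
column sums. As in a matrix, the point $(i,j)$ lies in row $i$ and column $j$.
Write $r_i$ and $c_j$ for the row and column sums of $F_1$, and $r_i-x_i$ and
$c_j-y_j$ for those of $F_2$. Define $\alpha$ by
\[
2\alpha=\sum_i|x_i|+\sum_j|y_j|.
\]
Since $\sum_i x_i=\sum_j y_j=|F_1|-|F_2|$, the number $\alpha$ is an integer,
and it is positive by uniqueness. We put
\[
p=|F_1\cap F_2|,\qquad A=F_1\setminus F_2,\qquad u=|A|=|F_1|-p.
\]

Number the rows and columns so that both sets lie in $\{1,2,\ldots\}^2$, with
$r_1\ge r_2\ge\cdots$ and $c_1\ge c_2\ge\cdots$. Let
$R(k,l)=\{1,\ldots,k\}\times\{1,\ldots,l\}$. A finite set
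$F\subset\{1,2,\ldots\}^2$ is \emph{triangular} if $R(k,l)\subset F$ whenever
$(k,l)\in F$. These sets $R(k,l)$ are then called the \emph{rectangles of $F$}.

It is classical that $F_1$ is triangular \cite{Ryser57,Wang}. Indeed, suppose
that $(i,j)\in F_1$ and $(i',j)\notin F_1$ with $1\le i'<i$. As $r_{i'}\ge r_i$,
there is a $j'$ with $(i',j')\in F_1$ and $(i,j')\notin F_1$. Exchanging
$(i,j),(i',j')$ for $(i',j),(i,j')$ preserves all line sums, which contradicts
uniqueness. The same argument applies with rows and columns interchanged.

The following two problems are studied in \cite{vD1}.

\begin{prob}\label{prob1}
Bound $|F_1|$ in terms of $\alpha$ when $F_1$ and $F_2$ are disjoint.
\end{prob}

\begin{prob}\label{prob2}
Bound $|F_1|$ in terms of $\alpha$ and $p$ in general.
\end{prob}

To state van Dalen's answers, let $\beta=\sqrt{\alpha}(\alpha+1)$ and
\[
S=\sqrt{\beta(\alpha-1)+4(\alpha+1)p+\beta^2},\qquad
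B=\sqrt{\alpha\Bigl(\beta+S+\frac{\alpha-1}{2}\Bigr)^2
        -\frac{(\alpha-1)^2\alpha}{4}}.
\]
Her two bounds are
\begin{align}
|F_1|&\le\sum_{i=1}^{\alpha+p}\Bigl\lfloor\frac{\alpha+p}{i}\Bigr\rfloor
      \le(\alpha+p)\bigl(1+\log(\alpha+p)\bigr),\label{logbound}\\
|F_1|&\le p+\tfrac12B.\label{rootbound}
\end{align}
Her answer to Problem \ref{prob1} is the case $p=0$ of \eqref{logbound}.

We prove \eqref{logbound} and \eqref{rootbound} in Sections
\ref{rectangles}--\ref{root}. Section \ref{unequal} treats the versions for
$|F_1\symm F_2|$, one of which needs a correction when $|F_2|>|F_1|$. Section
\ref{order} contains an additional result that is not used in these proofs.

\section{Rectangles}\label{rectangles}

The next lemma is obtained in \cite[Sections 4 and 5]{vD1} from the staircase
decomposition. We prove it directly by comparing two complementary blocks, a
device familiar from Ryser's structure matrix \cite{Ryser60}.

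\begin{lem}\label{rect}
Every rectangle of $F_1$ contains at most $\alpha$ points of $A$.
\end{lem}

\begin{proof}
It suffices to consider $R=R(k,l)$ with $l=r_k$. Then $R$ is contained in $F_1$,
while $Q=\{(i,j):i>k,\ j>l\}$ is disjoint from $F_1$. The sum
\[
\sum_{i\le k}x_i-\sum_{i>k}x_i+\sum_{j\le l}y_j-\sum_{j>l}y_j
\]
is at most $2\alpha$. A point of $F_1$ contributes $2$ to it if it lies in $R$,
contributes $-2$ if it lies in $Q$, and contributes $0$ otherwise. For a point
of $F_2$ the signs are reversed. So the sum equals $2|R\cap A|+2|Q\cap F_2|$,
and $|R\cap A|\le\alpha$.
\end{proof}

\section{The logarithmic bound}\label{log}

This deduction is van Dalen's; we include it for completeness.

\begin{thm}\label{thmlog}
Let $F_1$, $F_2$, $\alpha$ and $p$ be as in Section \ref{notation}. Then
\eqref{logbound} holds.
\end{thm}

\begin{proof}
If $r_i>0$, then $R(i,r_i)$ consists of at most $\alpha$ points of $A$ and at
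most $p$ points of $F_1\cap F_2$. Hence $r_i\le\lfloor(\alpha+p)/i\rfloor$ for
all $i$. Sum over $i$ and use $\sum_{i=1}^n 1/i\le1+\log n$.
\end{proof}

\section{The square-root bound}\label{root}

The following lemma is the heart of the paper.

\begin{lem}\label{main}
Let $\alpha$ be a positive integer, and let $F$ and $A$ be sets such that
\begin{itemize}
\item $F$ is triangular and $A\subset F$, and
\item every rectangle of $F$ contains at most $\alpha$ points of $A$.
\end{itemize}
Then $u=|A|$ satisfies
\[
u(u+\alpha)\le\alpha(\alpha+1)|F|.
\]
\end{lem}

\begin{proof}
We use induction on $|F|$, the empty set being trivial. Let $F$ have $a$
non-empty rows and $b$ non-empty columns. By symmetry we may assume $a\le b$.
For $1\le i\le a$, let $R_i$ be the rectangle of $F$ whose lower right corner is
the last point of row $i$.

A point of $A$ in row $i$ lies in $R_i$. It also lies in $R_{i+1}$, unless it is
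one of the $b$ points of $F$ that are lowest in their column. Hence
$2u-b\le\sum_i|A\cap R_i|\le\alpha a$, and so
\[
2u\le(\alpha+1)b.
\]

Now delete the first row, which is $R_1$, and shift the other rows up. The
hypotheses still hold, $|F|$ has decreased by $b$, and $u'\ge u-\alpha$ points
of $A$ remain. As $u(u-\alpha)\le uu'\le u'(u'+\alpha)$, the induction
hypothesis gives
\[
u(u+\alpha)=u(u-\alpha)+2\alpha u
\le\alpha(\alpha+1)(|F|-b)+\alpha(\alpha+1)b
=\alpha(\alpha+1)|F|.\qedhere
\]
\end{proof}

\begin{thm}\label{thmroot}
Let $F_1$, $F_2$, $\alpha$, $p$, $u$ and $B$ be as in Section \ref{notation}.
Then
\begin{equation}\label{strong}
2u+\alpha\le\alpha(\alpha+1)+\sqrt{\alpha^4+4\alpha(\alpha+1)p}\le B.
\end{equation}
In particular, \eqref{rootbound} holds.
\end{thm}

\begin{proof}
Lemmas \ref{rect} and \ref{main} give $u(u+\alpha)\le\alpha(\alpha+1)(u+p)$,
that is, $u^2-\alpha^2u\le\alpha(\alpha+1)p$. Solving for $u$ yields the first
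inequality. For the second, note that
\[
B^2=\alpha(\beta+S)(\beta+S+\alpha-1)\ge(\sqrt{\alpha}\,\beta+\sqrt{\alpha}\,S)^2,
\]
where $\sqrt{\alpha}\,\beta=\alpha(\alpha+1)$ and
$\alpha S^2\ge\alpha^4+4\alpha(\alpha+1)p$. Finally,
$|F_1|=p+u\le p+\frac12B$.
\end{proof}

\begin{rem}
The inequality $u(u+\alpha)\le\alpha(\alpha+1)|F_1|$ contains three other known
results.
\begin{itemize}
\item[(i)] For $\alpha=1$ it is Alpers' sharp bound
$p\ge|F_1|+\frac12-\sqrt{2|F_1|+\frac14}$ \cite[Theorem 5.1.18]{Alpers}.
\item[(ii)] For $p=0$ it is the bound $|F_1|\le\alpha^2$ of
\cite[Theorem 29]{AB}.
\item[(iii)] For $|F_1|=|F_2|$, the bound
$|F_1\symm F_2|\le\alpha\sqrt{8|F_1|+1}-\alpha$ of \cite[Lemma 3]{vD2} is
equivalent to $u(u+\alpha)\le2\alpha^2|F_1|$. For $\alpha\ge2$ this is weaker,
and for large $p$ it does not imply \eqref{rootbound}.
\end{itemize}
\end{rem}

\section{Sets of unequal size}\label{unequal}

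The sizes of $F_1$ and $F_2$ have played no role so far. They enter only when we
pass from $u$ to the symmetric difference.

\begin{thm}\label{thmsymm}
Let $F_1$, $F_2$, $\alpha$, $p$ and $B$ be as in Section \ref{notation}, and let
$\delta=|F_2|-|F_1|$. Then
\begin{enumerate}
\item $|F_1\symm F_2|\le2\alpha+2(\alpha+p)\log(\alpha+p)+\delta$,
\item $|F_1\symm F_2|\le B$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $|F_1\symm F_2|=2u+\delta$. The first bound now follows from
\eqref{logbound} and $u=|F_1|-p$. Since $\sum_i x_i=\sum_j y_j=-\delta$, we have
$\delta\le\alpha$, so the second bound follows from \eqref{strong}.
\end{proof}

\begin{rem}
The last theorem of \cite{vD1} (arXiv version) states these two bounds without
the term $\delta$. For $|F_2|\le|F_1|$ that statement follows from Theorem
\ref{thmsymm}. For $|F_2|>|F_1|$ its second bound is still true, as we have just
shown, but its first bound can fail. The sets $F_1=\{(1,1)\}$ and
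$F_2=\{(1,2),(2,1)\}$ have $\alpha=1$, $p=0$ and $|F_1\symm F_2|=3>2$. They
attain equality in the first bound of Theorem \ref{thmsymm}.
\end{rem}

\section{The dependence on $\alpha$}\label{order}

For large $p$, the bound \eqref{rootbound} allows $u$ to be of order
$\alpha\sqrt{p}$, whereas the example in \cite[Section 5]{vD1} reaches order
$\sqrt{\alpha p}$. In the concluding remarks of \cite{vD2} it is suggested that
a factor $\sqrt{\alpha}$ might be gained in the upper bounds. Giving weights to
the rectangles $R_i$ shows that this is so up to a logarithm.

\begin{thm}\label{thmorder}
Let $F_1$, $F_2$, $\alpha$ and $u$ be as in Section \ref{notation}. Then
\[
u\le\bigl(2+\sqrt{2+2\log\alpha}\,\bigr)\sqrt{\alpha|F_1|}.
\]
\end{thm}

\begin{proof}
Put $N=|F_1|$ and $n=\lfloor\sqrt{N/\alpha}\rfloor+1$. By Lemma \ref{rect},
each row and each column contains at most $\alpha$ points of $A$. So at most
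$2\alpha(n-1)\le2\sqrt{\alpha N}$ points $(i,j)\in A$ have $i<n$ or $j<n$. Let
$A'$ consist of the other points of $A$, and let $e_j$ be the number of points
of $A'$ in column $j$. Below, $j$ runs over the columns with $e_j>0$. For these
we have $c_j\le N/j\le N/n<\alpha n$.

Give the rectangle $R_k=R(k,r_k)$ weight $1/k$ for $n\le k\le\alpha n$, where
$R_k$ is empty if $r_k=0$. A point $(i,j)\in A'$ lies in $R_i,\ldots,R_{c_j}$,
which have total weight at least $(c_j-i+1)/c_j$. Within column $j$ these
numerators are distinct positive integers, so their sum is at least $e_j^2/2$.
Hence, by Lemma \ref{rect},
\[
\sum_j\frac{e_j^2}{2c_j}\le\sum_{k=n}^{\alpha n}\frac{|A\cap R_k|}{k}
\le\alpha(1+\log\alpha).
\]
The Cauchy--Schwarz inequality now gives
\[
|A'|^2\le\Bigl(\sum_jc_j\Bigr)\Bigl(\sum_j\frac{e_j^2}{c_j}\Bigr)
\le2\alpha(1+\log\alpha)N.\qedhere
\]
\end{proof}

The logarithm cannot be removed, even when $|F_1|$ is arbitrarily large compared
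with $\alpha$. The example below borrows its dyadic steps from Alpers' example
for the disjoint case \cite{Alpers}, which is reproduced in
\cite[Section 4]{vD1}.

\begin{exmp}
Let $m\ge0$ and $n\ge1$ be integers, and put $\alpha=2^m$ and $T=n(m+1)$. Let
$h_1\le\cdots\le h_T$ list each of $1,2,4,\ldots,2^m$ exactly $n$ times. Put
$h_0=1$ and $w_t=\alpha/h_t$. Take consecutive groups of rows $I_1,\ldots,I_T$
from top to bottom, with $|I_t|=h_t$, and consecutive groups of columns
$J_T,\ldots,J_1,J_0$ from left to right, with $|J_t|=w_t$. The set
\[
F_1=\bigcup_{1\le s\le t\le T}I_s\times J_t
\]
is triangular. It is therefore uniquely determined: the proof of Lemma
\ref{rect}, with error zero, shows that every set with the same line sums
contains it. To obtain $F_2$, do the following for $1\le t\le T$.
\begin{itemize}
\item Remove the $\alpha$ points of $I_t\times J_t$.
\item If $h_t=h_{t-1}$, add all of $I_t\times J_{t-1}$. If $h_t=2h_{t-1}$, both
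sides of this block are even, and we add one colour class of its chessboard
colouring.
\end{itemize}
In either case we add $w_t$ points to each row of $I_t$ and $h_{t-1}$ points to
each column of $J_{t-1}$. So the only line sums that change are those of the
single column of $J_T$, which loses $\alpha$, and of the $\alpha$ columns of
$J_0$, which gain 1 each. Thus the error is $2\alpha$ and $|F_2|=|F_1|$. We have
$u=T\alpha$ and
\[
|F_1|=\sum_{t=1}^Tw_t(h_1+\cdots+h_t)<\sum_{t=1}^Tw_t\cdot2nh_t=2nT\alpha.
\]
Hence
\[
u^2>\tfrac12\,\alpha(1+\log_2\alpha)\,|F_1|,
\]
and $|F_1|$ tends to infinity with $n$. Theorem \ref{thmorder} is therefore
sharp up to an absolute constant.
\end{exmp}

\end{document}
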